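# A short proof of locality for long-range percolation on graphs of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno Alonso and Komjáthy proved that the critical parameter of long-range percolation is local on transitive graphs of polynomial growth, for kernels bounded below by a multiple of $\mathrm{dist}^{-d\alpha}$ with $\alpha<2$. We give a short proof. We replace their two multiscale renormalisations by the observation that large clusters cannot merge very often. We replace the finitary structure theory of transitive graphs by a compactness argument, which needs only the classical Gromov–Trofimov theorem for the limit graph.

## 1. Introduction

### The theorem

Graphs are connected, locally finite and transitive, with a root $o$. We write $B(x,r)$ for closed balls and $B(r)=B(o,r)$. An infinite graph $G=(V,E)$ of polynomial growth has an integer dimension $d$, meaning that

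$$c\,r^d\le |B(r)|\le C\,r^d\qquad(r\ge 1/2).\tag{1}$$

A *kernel* is a symmetric, automorphism-invariant function $J\ge0$ on pairs of distinct vertices. Under $\mathbf P_\beta$, each pair $\{x,y\}$ is open independently with probability $1-e^{-\beta J(x,y)}$. Let $\theta(\beta)$ be the probability that $o$ lies in an infinite open component, and let $\beta_c(G,J)=\inf\{\beta:\theta(\beta)>0\}$. We assume throughout that, for some $\alpha\in(0,2)$, $c_0>0$ and $r_0\ge1$,

$$J(x,y)\ge c_0\,\mathrm{dist}(x,y)^{-d\alpha}\quad\text{whenever }\mathrm{dist}(x,y)\ge r_0.\tag{2}$$

We say that $(G_n,J_n)$ *converges locally* to $(G,J)$ if, for some $r_n\to\infty$, the rooted balls of radius $r_n$ in $G_n$ and $G$ can be identified so that $J_n(x,y)\to J(x,y)$ for all $x,y\in V$. This is the definition in [MK], after a diagonal choice of the identifications. We call $(J_n)$ *uniformly integrable* if

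$$\lim_{t\to\infty}\ \limsup_{n\to\infty}\sum_{y\notin B_{G_n}(t)}J_n(o,y)=0.\tag{3}$$

**Theorem 1 (locality; [MK, Theorem 1.1]).** *Let $G$ have polynomial growth of dimension $d\ge2$, and let $J$ satisfy (2). Let $(G_n,J_n)$ converge locally to $(G,J)$. Suppose that for large $n$ the graph $G_n$ has superlinear growth, that is, $\sup_{t\ge1}|B_{G_n}(t)|/t=\infty$, as holds when $\dim G_n\ge2$. Then:*

*(a) $\limsup_n\beta_c(G_n,J_n)\le\beta_c(G,J)$.*

*(b) If $\alpha\le1$, or if $(J_n)$ is uniformly integrable, then $\beta_c(G_n,J_n)\to\beta_c(G,J)$.*

**On condition (3).** The definition of uniform integrability printed in [MK] asks only that $\sum_yJ_n(o,y)$ be bounded. Their proof uses (3), in the first display of the proof of their Proposition 6.2. With boundedness alone the statement is false, as the following example shows.

Take $G_n=G=\mathbb Z^2$, $J(x,y)=\|x-y\|_1^{-3}$ and $\Sigma=\sum_yJ(o,y)$. Put
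$$J_n(x,y)=J(x,y)+\Sigma\cdot\mathbf 1\{x-y\in\{\pm ne_1,\pm ne_2\}\}.$$
These kernels converge locally to $J$ and have total weight $5\Sigma$. The added edges form square lattices, whose bond threshold is $1/2$, so $\beta_c(G,J_n)\le(\log2)/\Sigma$. But path counting gives $\beta_c(G,J)\ge1/\Sigma$.

Thus Theorem 1 is the full theorem of [MK], with uniform integrability understood as in their proof.

### Previous work

As far as I know, the only existing proof of Theorem 1 is that of Moreno Alonso and Komjáthy [MK]. The hard part is (a), and their proof of it has two substantial components.

The first is the existence of a linear-size cluster in large balls of $G$, which extends work of Berger [Be] and Biskup [Bi] on $\mathbb Z^d$. They construct nested Voronoi tilings and run a multiscale renormalisation, started from ergodicity and uniqueness of the infinite cluster. They then run a second multiscale renormalisation and apply large deviation bounds for Erdős–Rényi graphs.

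The second is the passage from one large ball to percolation on $G_n$. It uses the uniformly controlled nets of Contreras, Martineau and Tassion [CMT]. These rest on the finitary structure theorem of Tessera and Tointon [TT], and hence on the classification of approximate groups [BGT].

### What is new

We prove both components directly.

* **Large clusters (Section 2).** These come from Russo's formula, Cauchy–Schwarz and a geometric series. There is no induction on scales, no ergodic theorem and no uniqueness theorem. All $\alpha\in(0,2)$ are treated at once, whether or not $J$ is summable.
* **Uniform geometry (Section 3).** Nilpotency is certified by words of bounded length, so it passes from $G$ to $G_n$ by compactness. No finitary structure theory is needed.

Section 4 deduces Theorem 1. Section 5, which is not needed for it, recovers the truncation theorem and the sharp estimate for the giant in [MK]. We do not treat the other results of that paper.

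Besides (1) and textbook facts, we use two published results. The proof in [MK] depends on both as well.

**Theorem A** (Gromov [G], Trofimov [T]; see [TT, Theorem 2.1] for this form). *If $G$ has polynomial growth, then $\mathrm{Aut}(G)$ has a normal subgroup $K$ with finite orbits such that $Q=\mathrm{Aut}(G)/K$ has a nilpotent subgroup of finite index. Moreover, $Q$ acts faithfully and with finite stabilisers on the set of $K$-orbits.*

**Theorem B** (Duminil-Copin and Tassion [DT, Section 1.1]). *For any infinite transitive graph and any kernel, $\beta_c$ is the supremum of those $\beta$ for which some finite set $S\ni o$ satisfies*
$$\varphi_\beta(S):=\sum_{x\in S}\sum_{y\notin S}\mathbf P_\beta(o\leftrightarrow x\text{ in }S)\,\bigl(1-e^{-\beta J(x,y)}\bigr)<1.$$

**Sources of ideas.** Lemma 2 is an elementary, $\beta$-averaged relative of the Aizenman–Kesten–Newman argument [AKN] and of Hutchcroft's two-ghost inequality. It uses the count of large clusters familiar from sprinkling [AKS]. Playing such an inequality against (2) follows Hutchcroft's treatment of the critical model [H, Section 1.2]. Transferring automorphisms by compactness is a standard device in local-to-global rigidity; see [ST]. Projecting to $\mathbb Z^2$ and choosing two extremal generators follows [CMT]. The lifted exploration in Section 4 goes back to Benjamini and Schramm [BS].

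## 2. Large clusters from counting mergers

The *clusters of* a set $\Lambda\subset V$ are the components formed by open pairs with both ends in $\Lambda$. For finite $\Lambda$, let $W_k$ be the sum of $J(x,y)$ over all pairs $\{x,y\}$ whose ends lie in two different clusters of $\Lambda$, both of size at least $k$.

As $\beta$ increases, $W_k$ is the rate at which such clusters merge. There can be at most $|\Lambda|/k$ such mergers, which is the content of the next lemma.

**Lemma 2.** *For every finite $\Lambda$ and every $k\ge1$,*
$$\int_0^\infty\mathbf E_\beta W_k\,d\beta\le\frac{|\Lambda|}{k}.$$

*Proof.* Let $\Phi=\sum_{\mathcal C}\min(|\mathcal C|,k)$, summed over the clusters of $\Lambda$. Then $0\le\Phi\le|\Lambda|$. Opening a pair never increases $\Phi$, and it decreases $\Phi$ by $k$ if it joins two clusters of size at least $k$. Writing $\omega$ for the set of open pairs, Russo's formula gives
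$$-\frac d{d\beta}\mathbf E_\beta\Phi=\sum_{e}J(e)\,\mathbf E_\beta\bigl[\Phi(\omega)-\Phi(\omega\cup\{e\})\bigr]\ge k\,\mathbf E_\beta W_k.$$
Integrate over $\beta$. ∎

Let $M(R)$ be the size of the largest cluster of $B(R)$.

**Proposition 3.** *Assume (1) and (2). For every $\beta>\beta_c$ and $p<1$ there is $\nu>0$ such that*
$$\mathbf P_\beta\bigl(M(R)\ge\nu R^d\bigr)>p\qquad\text{for all }R\ge1.$$

*Proof.* Fix $\beta'\in(\beta_c,\beta)$ and let $\Lambda=B(R)$. Let $\overline{\mathbf P}$ be the average of $\mathbf P_t$ over $t\in[\beta',\beta]$. Constants below depend only on $G,J,\beta',\beta$. By Lemma 2,
$$\overline{\mathbf E}\,W_k\le CR^d/k.\tag{4}$$

*Step 1: few vertices lie in clusters of intermediate size.* Let $X_k$ be the number of vertices whose cluster in $\Lambda$ has size in $[k,2k)$.

Let $1\le\rho\le R$, and take a maximal subset of $\Lambda$ with mutual distances greater than $\rho$. The balls of radius $\rho/2$ about its points are disjoint, so it has at most $C(R/\rho)^d$ points by (1). Assigning each vertex to a nearest point partitions $\Lambda$ into at most $C(R/\rho)^d$ cells of diameter at most $2\rho$.

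Count the ordered pairs of our $X_k$ vertices that share a cell. By Cauchy–Schwarz there are at least $c(\rho/R)^dX_k^2$ of them. At most $(2k+|B(r_0)|)\,|\Lambda|\le CkR^d$ of these pairs lie in a single cluster or are at distance less than $r_0$. Each remaining pair is counted in $W_k$, with weight at least $c_0(2\rho)^{-d\alpha}$. So in every configuration
$$(\rho/R)^d\,X_k^2\le C\bigl(kR^d+\rho^{d\alpha}W_k\bigr).$$

Choose $\rho^d=\min(k^{2/\alpha},R^d)$, so that $\rho^{d\alpha}\le k^2$. Taking expectations and using (4) gives $\overline{\mathbf E}X_k^2\le CR^{2d}k/\rho^d$. Hence
$$\overline{\mathbf E}X_k\le CR^d\Bigl(k^{-\gamma}+\sqrt{k/R^d}\Bigr),\qquad\gamma=\frac1\alpha-\frac12>0.$$

Given an integer $k_0\ge1$ and $\eta>0$, sum this over those $k=k_0,2k_0,4k_0,\dots$ that are less than $\eta R^d$. We obtain
$$\overline{\mathbf E}\,\#\{x\in\Lambda:\text{the cluster of }x\text{ has size in }[k_0,\eta R^d)\}\le CR^d\bigl(k_0^{-\gamma}+\sqrt\eta\bigr).\tag{5}$$

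*Step 2: many vertices lie in clusters of size at least $k_0$.* Let $R$ be large in terms of $k_0$. With $\mathbf P_{\beta'}$-probability at least $\theta(\beta')/2>0$, the cluster of $o$ in $B(R/2)$ has size at least $k_0$.

For $x\in B(R/2)$ we have $B(x,R/2)\subset\Lambda$. By transitivity and monotonicity, the $\overline{\mathbf P}$-expected number of vertices in clusters of $\Lambda$ of size at least $k_0$ is therefore at least $c_1R^d$, where $c_1>0$ does not depend on $k_0$.

Fix $k_0$ and $\eta$ so that the right side of (5) is at most $c_1R^d/2$. For large $R$, the expected number of vertices in clusters of size at least $\eta R^d$ is then at least $c_1R^d/2$. This number never exceeds $CR^d$. So there is $q>0$ such that, for all large $R$,
$$\mathbf P_\beta\bigl(M(R)\ge\eta R^d\bigr)\ge\overline{\mathbf P}\bigl(M(R)\ge\eta R^d\bigr)\ge q.$$

*Step 3: independent trials.* Choose $j$ with $1-(1-q)^j>p$. For large $R$, the ball $B(R)$ contains $j$ disjoint balls of radius $R'=\lfloor R/(3j)\rfloor$, centred along a geodesic. With probability greater than $p$, one of them has a cluster of size at least $\eta (R')^d$. This proves the claim for large $R$. Since $M(R)\ge1$, decreasing $\nu$ covers the remaining $R$. ∎

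## 3. A uniform projection onto the square lattice

**Proposition 4.** *Let $G_n$ be graphs of superlinear growth converging locally to a graph $G$ of polynomial growth. There is $A\ge1$ such that, for all large $n$, there are nonempty sets $F_u\subset V(G_n)$, indexed by $u\in\mathbb Z^2$, with*
$$\|u-v\|_\infty\le\mathrm{dist}(x,F_v)\le A\|u-v\|_1\qquad\text{for all }u,v\in\mathbb Z^2\text{ and }x\in F_u.$$

We use two textbook facts about nilpotent groups.

* A group is nilpotent if, for some $s$, all commutators $[\dots[[t_0,t_1],t_2],\dots,t_s]$ of its generators are trivial.
* A finitely generated nilpotent group of superlinear growth maps onto $\mathbb Z^2$. Indeed, if its abelianisation has rank at most one, then all later factors of its lower central series are finite, so it is virtually cyclic.

For a graph automorphism $g$, put $|g|=\mathrm{dist}(o,go)$. Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. We also use the Švarc–Milnor observation.

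> **(SM)** Let $N$ be a group of automorphisms and $m\ge1$ an integer, and suppose that every vertex is at distance less than $m$ from the orbit $No$. Then each $g\in N$ is a product of $\max(|g|,1)$ elements $h\in N$ with $|h|<2m$.

This is trivial if $|g|=0$. Otherwise take a geodesic $y_0,\dots,y_j$ from $o$ to $go$, and choose $h_i\in N$ with $\mathrm{dist}(h_io,y_i)<m$, $h_0=1$ and $h_j=g$. The factors are $h_{i-1}^{-1}h_i$.

*Proof of Proposition 4.* Take $K$ and $Q$ from Theorem A. Let $Q'\le Q$ have finite index $m$ and be nilpotent of class at most $s$, with $s\ge1$.

Only finitely many nontrivial elements of $Q$ fix the orbit $Ko$, and each of them moves some other orbit. Choose an integer $r\ge1$ so that $B(r)$ contains $Ko$ and meets one such moved orbit for each of these elements. Then
$$\text{every automorphism of }G\text{ that fixes }B(r)\text{ pointwise lies in }K.\tag{6}$$
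Put $\ell=2m\cdot4^s+2r$ and $\Gamma_n=\mathrm{Aut}(G_n)$.

*Step 1: a partial homomorphism from $\Gamma_n$ to $Q$.* We claim that for large $n$, every $g\in\Gamma_n$ with $|g|\le\ell$ agrees on $B(\ell+r)$ with some $\hat g\in\mathrm{Aut}(G)$.

Otherwise take counterexamples $g_n$ along a subsequence. For each $x\in V$, the vertices $g_n^{\pm1}x$ eventually lie in a fixed finite ball. Along a diagonal subsequence, $g_n$ and $g_n^{-1}$ therefore converge pointwise to mutually inverse automorphisms of $G$. Then $g_n$ eventually agrees with its limit on $B(\ell+r)$, a contradiction.

Fix a large $n$. For $|g|\le\ell$, define $\psi(g)=\hat gK\in Q$. By (6), this depends only on the restriction of $g$ to $B(r)$. Since $gh$ and $\hat g\hat h$ agree on $B(r)$,
$$\psi(gh)=\psi(g)\psi(h)\qquad\text{whenever }|g|,|h|,|gh|\le\ell.\tag{7}$$

Let $K_n=\psi^{-1}(1)$. Its elements satisfy $|g|\le r$, because $Ko\subset B(r)$. By (7), $K_n$ is a subgroup and is normalised by every $h$ with $|h|\le1$. These elements generate $\Gamma_n$ by (SM), so $K_n$ is normal.

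We write bars for images in $\Gamma_n/K_n$. Since $K_n$ contains the pointwise stabiliser of $B(r)$, the element $\bar g$ is determined by the restriction of $g$ to $B(r)$. Hence the set $\{g\in\Gamma_n:|g|\le2m\}$ has finite image.

*Step 2: a nilpotent group whose orbit comes close to every vertex.* Let $N\le\Gamma_n$ be generated by the symmetric set
$$T=\{g\in\Gamma_n:|g|\le2m,\ \psi(g)\in Q'\}.$$
An iterated commutator of $t_0,\dots,t_s\in T$ is a word of length at most $4^s$ in $T$. By (7), $\psi$ maps it to the corresponding commutator in $Q'$, which is trivial. So the commutator lies in $K_n$. Thus $\bar N$ is nilpotent, and it is finitely generated by Step 1.

We claim that every vertex of $G_n$ is at distance less than $m$ from $No$. If not, translating a shortest path by an element of $N$ gives a path $o=x_0,x_1,\dots,x_m$ with $\mathrm{dist}(x_i,No)=i$. Choose $g_i\in\Gamma_n$ with $g_io=x_i$.

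Two of the $m+1$ elements $\psi(g_i)$ lie in the same right coset of $Q'$. By (7), $g_jg_i^{-1}\in T$ for some $i\ne j$. This element of $N$ sends $x_i$ to $x_j$. That is impossible, because $N$ preserves the distance to $No$, and the claim follows.

*Step 3: the projection.* Let $U=\{g\in N:|g|\le2m\}$. By Step 2 and (SM), each vertex of $B_{G_n}(t)$ is within distance $m$ of $go$ for some $g\in U^{t+m}$. Also, $\bar g$ determines $go$ up to distance $r$. Therefore
$$|B_{G_n}(t)|\le|B_{G_n}(m+r)|\cdot|\bar U^{\,t+m}|\qquad(t\in\mathbb N).$$
So $\bar N$ has superlinear growth and maps onto $\mathbb Z^2$. Let $\pi:N\to\mathbb Z^2\subset\mathbb R^2$ be the resulting homomorphism.

The set $\pi(U)$ is finite and spans $\mathbb R^2$. Choose $a,b\in U$ maximising $|\det(\pi(a),\pi(b))|$, and compose $\pi$ with a linear map so that $\pi(a)=e_1$ and $\pi(b)=e_2$. By maximality, $\|\pi(g)\|_\infty\le1$ for all $g\in U$. By (SM), $\|\pi(g)\|_\infty\le\max(|g|,1)$ for all $g\in N$. Applying this to high powers of $g$ gives $\|\pi(g)\|_\infty\le|g|$.

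Define
$$F_u=\{go:g\in N,\ \pi(g)=u\}.$$
This set contains $a^{u_1}b^{u_2}o$. Let $\pi(g)=u$. If $\pi(h)=v$, then $\mathrm{dist}(go,ho)=|g^{-1}h|\ge\|u-v\|_\infty$. The particular choice $h=g\,a^{v_1-u_1}b^{v_2-u_2}$ gives $\mathrm{dist}(go,ho)\le2m\|u-v\|_1$. So $A=2m$ works. ∎

## 4. Proof of Theorem 1

### Part (a)

Let $\beta>\beta_c(G,J)$. Fix $p<1$ such that site percolation on $\mathbb Z^2$ with parameter $p^2$ is supercritical. Take $\nu$ from Proposition 3 and $A$ from Proposition 4. Since $\alpha<2$, we can fix an integer $R\ge r_0$ so large that
$$1-\exp\bigl(-\beta w(\nu R^d)^2\bigr)\ge p,\qquad\text{where }w=\tfrac12c_0(5AR)^{-d\alpha}.$$

By local convergence and transitivity, the following hold in $(G_n,J_n)$ for all large $n$.

1. At parameter $\beta$, each ball of radius $R$ has a cluster of size at least $\nu R^d$ with probability at least $p$.
2. $J_n(x,y)\ge w$ whenever $R\le\mathrm{dist}(x,y)\le5AR$.

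Fix such an $n$, large enough for Proposition 4 as well. We test sites of $\mathbb Z^2$ one at a time, making all choices by fixed rules. A tested site $v$ receives a centre $x_v\in F_{3Rv}$, and $\mathcal C_v$ denotes a largest cluster of $B(x_v,R)$.

* First choose any $x_0\in F_0$. Accept the site $0$ if $|\mathcal C_0|\ge\nu R^d$.
* While some untested site $v$ has an accepted neighbour $u$, choose $x_v\in F_{3Rv}$ with $\mathrm{dist}(x_u,x_v)\le3AR$. Accept $v$ if $|\mathcal C_v|\ge\nu R^d$ and some pair between $\mathcal C_u$ and $\mathcal C_v$ is open.

By Proposition 4 these centres exist, and distinct centres are at distance at least $3R$. So the balls are at mutual distance at least $R$. The test of $v$ examines only pairs with an end in $B(x_v,R)$, and no such pair has been examined before.

All pairs between $\mathcal C_u$ and $\mathcal C_v$ have length in $[R,5AR]$. By properties 1 and 2 and the choice of $R$, each test therefore succeeds with conditional probability at least $p^2$, given the past.

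By rejecting some successful tests at random, we may make this probability exactly $p^2$. The accepted set then has the law of the open cluster of the origin in site percolation with parameter $p^2$. It is thus infinite with positive probability. On that event, the sets $\mathcal C_v$ of accepted sites lie in one infinite open component. Hence $\beta_c(G_n,J_n)\le\beta$ for all large $n$. ∎

### Part (b)

Suppose that $\alpha\le1$, and fix a large constant $\lambda$. By (1) and (2), the annuli $B(\lambda^{j+1})\setminus B(\lambda^j)$ with $j$ large each contribute at least a fixed positive amount to $\sum_yJ(o,y)$. This sum therefore diverges, and for every $\beta>0$ the root almost surely lies in infinitely many open pairs. So $\beta_c(G,J)=0$, and (a) gives the result.

Now assume (3). We use the standard argument of [DT], as [MK] do. Let $0\le\beta<\beta_c(G,J)$. By Theorem B and monotonicity in $\beta$, some finite $S\ni o$ has $\varphi_\beta(S)<1$.

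Let $\varphi^n_\beta(S)$ be the same sum in $(G_n,J_n)$. For fixed $t$, its finitely many terms with $\mathrm{dist}(x,y)\le t$ converge to the corresponding terms of $\varphi_\beta(S)$. Its other terms total at most
$$\beta|S|\sum_{y\notin B_{G_n}(t)}J_n(o,y).$$
By (3), $\limsup_n\varphi^n_\beta(S)\le\varphi_\beta(S)<1$. Theorem B gives $\beta_c(G_n,J_n)\ge\beta$ for large $n$. Together with (a), this proves (b). ∎

## 5. Two by-products

**Truncation.** Apply Theorem 1(a) with $G_n=G$ and $J_n=J\,\mathbf 1\{\mathrm{dist}\le n\}$. This shows that, for $d\ge2$, every $\beta>\beta_c(G,J)$ is supercritical for some finite-range truncation of $J$, which is [MK, Theorem 1.2]. For non-summable kernels on $\mathbb Z^d$, truncation was recently proved without assumption (2) in [HST].

**The sharp estimate for the giant.** Proposition 3 also yields the bound of [MK, Theorem 1.10] in one step.

**Corollary 5.** *Assume (1) with $d\ge1$, and (2). For every $\beta>\beta_c$ there are $\nu,c>0$ such that, for all $R\ge1$,*
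$$\mathbf P_\beta\bigl(M(R)<\nu R^d\bigr)\le\exp\bigl(-cR^{d\min(2-\alpha,1)}\bigr).$$

*Proof.* If (2) holds with $\alpha<1$, it also holds with $\alpha=1$, so assume $\alpha\ge1$. By decreasing $\nu$, it suffices to treat large $R$. Put $\rho=LR^{\alpha-1}$, where $L\ge r_0$ is a constant to be chosen, and assume $\rho\le R/2$. The constants $c$ below do not depend on $L$.

A maximal subset of $B(R/2)$ with mutual distances greater than $3\rho$ has
$$m\ge c(R/\rho)^d=cL^{-d}R^{d(2-\alpha)}$$
points. The balls of radius $\rho$ about these points lie in $B(R)$ and are at mutual distance at least $r_0$.

Apply Proposition 3 with $p=1/2$, and then Chernoff's bound. Except with probability $e^{-m/16}$, some number $j\ge m/4$ of these balls have a cluster of size at least $c\rho^d$. Condition on the configurations inside the balls, and select one such cluster in each of these $j$ balls. The total weight between any two selected clusters is at least $c\rho^{2d}R^{-d\alpha}\ge cL^d/j$.

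Suppose that no cluster of $B(R)$ contains at least $j/3$ of the selected clusters. Then they can be split into two families, each with at least $j/3$ members, with no open pair between the families. This has conditional probability at most $2^j\exp(-c\beta L^dj)$, which is at most $e^{-j}$ once $L$ is large.

Thus $M(R)\ge c\,j\rho^d\ge cR^d$, except with probability at most $2e^{-m/16}$. The lower bound on $m$ completes the proof. ∎
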